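\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\haj}{Haj{\l}asz}

\begin{document}

\title[Extrapolation without atoms]{Extrapolation of solvability of the regularity problem in rough domains, without atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be an open set with $n$-Ahlfors regular boundary, and let $\LL$ be a real elliptic operator in divergence form. We give a short proof of the theorem of Gallegos, Mourgoglou, and Tolsa that the regularity problem for $\LL$ is solvable in the \haj-Sobolev space $M^{1,1}(\pom)$ if and only if it is solvable in $M^{1,p}(\pom)$ for some $p>1$. As in their work, solvability then extends to a range of exponents below $1$, and the adjoint elliptic measure is in weak-$\mathcal A_\infty$. To lower the exponent we use a Marcinkiewicz integral estimate that holds for every operator. To raise it we use the maximum principle and Gehring's argument.
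\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the set of exponents $p$ for which the regularity problem with data in $M^{1,p}(\pom)$ is solvable, when $\pom$ is Ahlfors regular and no connectivity is assumed. Gallegos, Mourgoglou, and Tolsa \cite{GMT} showed that solvability passes from any $p>1$ to all smaller exponents, down to a threshold below $1$, and that it passes from $p=1$ to some $p>1$. Their proof goes through an atomic decomposition of \haj-Sobolev spaces, an interpolation theorem, and a localization theorem that rests on the solvability of the adjoint Dirichlet problem. Here we obtain each direction from a single distributional inequality. From elliptic theory we need only the basic estimates that are valid for all operators.

\subsection{Definitions}
Throughout, $\Omega\subset\R^{n+1}$, $n\geq2$, is an open set. We write
\[
\sigma=\mathcal H^n|_{\pom},\qquad \delta(x)=\dist(x,\pom),\qquad D=\diam\pom\in(0,\infty].
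\]
A \emph{boundary ball} is an open ball of $\R^{n+1}$ centered on $\pom$. We always assume that $\pom$ is \emph{$n$-Ahlfors regular}: $\sigma(B)\approx r^n$ for all boundary balls $B$ of radius $r\le D$. By the \emph{exterior case} we mean that $\Omega$ is unbounded and $D<\infty$.

The operator is $\LL=\operatorname{div}A\nabla$, where $A$ is a real measurable matrix, possibly non-symmetric, with $Ae\cdot e\ge\lambda|e|^2$ and $\|A\|_\infty\le\lambda^{-1}$. Its adjoint is $\LL^*$, and $\omega^x$, $\omega_*^x$ are the elliptic measures of $\LL$, $\LL^*$. They have mass at most $1$. For $f\in C_c(\pom)$, the function $u_f(x)=\int f\,d\omega^x$ is the solution of the continuous Dirichlet problem, vanishing at infinity if $\Omega$ is unbounded.

For $\xi\in\pom$ put $\gamma(\xi)=\{x\in\Omega:|x-\xi|<2\delta(x)\}$, and define
\[
Nv(\xi)=\sup_{\gamma(\xi)}|v|,\qquad Wv(x)=\Big(\fint_{B(x,\delta(x)/4)}|v|^2\Big)^{1/2},\qquad \wt Nv=N(Wv).
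\]
Any other aperture gives comparable $L^p(\sigma)$ norms, $0<p<\infty$ \cite[Proposition 2.2]{HMT}.

A Borel function $g\ge0$ is a \emph{\haj{} gradient} of $f:\pom\to\R$ if
\begin{equation}\label{eq:haj}
|f(y)-f(z)|\le|y-z|\,(g(y)+g(z))
\end{equation}
for all $y,z$ outside a $\sigma$-null set. The infimum of $\|g\|_{L^p(\sigma)}$ over these $g$ is $\|f\|_{\dot M^{1,p}}$. For $0<p<\infty$, the \emph{regularity problem $(R_p^\LL)$ is solvable} if
\[
\|\wt N(\nabla u_f)\|_{L^p(\sigma)}\le C\|f\|_{\dot M^{1,p}}
\]
for all $f$ in the class $\Lip_c(\pom)$ of compactly supported Lipschitz functions. In the exterior case, $CD^{-1}\|f\|_{L^p(\sigma)}$ is added to the right side. The \emph{Dirichlet problem $(D_p^\LL)$ is solvable} if $\|Nu_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$ for all $f\in C_c(\pom)$. Finally, $\omega_*\in$ \emph{weak-$\mathcal A_\infty(\sigma)$} if there are $C,\theta>0$ such that
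\begin{equation}\label{eq:Ainfty}
\omega_*^x(E)\le C\Big(\frac{\sigma(E)}{\sigma(B)}\Big)^\theta\omega_*^x(2B)
\end{equation}
for all boundary balls $B$ of radius at most $D$, all Borel $E\subset B\cap\pom$, and all $x\in\Omega\setminus2B$.

\subsection{Main results}
Let $\alpha\in(0,1)$ be the boundary H\"older exponent in \eqref{eq:holder} below, and set
\[
p_0=\frac n{n+\alpha}\in\Big(\frac n{n+1},1\Big).
\]
This number depends only on $n$, $\lambda$, and the Ahlfors regularity constant.

\begin{theorem}[Extrapolation to smaller exponents]\label{thm:down}
If $(R_p^\LL)$ is solvable for some $p>p_0$, then $(R_t^\LL)$ is solvable for all $t\in(p_0,p)$.
\end{theorem}

\begin{theorem}[Extrapolation to larger exponents]\label{thm:up}
If $(R_p^\LL)$ is solvable for some $p>p_0$, then $(R_t^\LL)$ is solvable for all $t\in(p,p+\epsilon)$. Here $\epsilon>0$ depends only on $n$, $\lambda$, $p$, the Ahlfors regularity constant, and the $(R_p^\LL)$ constant.
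\end{theorem}

\begin{theorem}[The weak-$\mathcal A_\infty$ property]\label{thm:Ainfty}
If $(R_p^\LL)$ is solvable for some $p\ge1$, then $\omega_*\in$ weak-$\mathcal A_\infty(\sigma)$. Moreover, $(D_{t'}^{\LL^*})$ is solvable for all $t\in(1,p+\epsilon)$, where $1/t+1/t'=1$.
\end{theorem}

Theorem \ref{thm:down} for $p>1$ is \cite[Theorem 1.3]{GMT}, with the same threshold $p_0$. Theorems \ref{thm:up} and \ref{thm:Ainfty} for $p=1$ are \cite[Theorems 1.6 and 1.5]{GMT}. As there, $\Omega$ may be bounded or unbounded, with compact or unbounded boundary. The corkscrew condition assumed in \cite{GMT} is not needed, and in the first two theorems the starting exponent may be less than $1$. We do not discuss the results of \cite{GMT} on the Poisson and tangential regularity problems.

\subsection{Historical remarks}
In Lipschitz domains, extrapolation through Hardy-Sobolev atoms goes back to Dahlberg and Kenig \cite{DK} for the Laplacian. Kenig and Pipher \cite{KP} treated operators with rough coefficients and proved a localization theorem for them. Shen \cite{Sh} raised the exponent by means of weak reverse H\"older inequalities for $\wt N(\nabla u)$, and Dindo\v{s} and Kirsch \cite{DiK} studied the endpoint $p=1$. The formulation with \haj{} gradients is due to Mourgoglou and Tolsa \cite{MT}, who solved the problem for the Laplacian in rough domains and showed that $(R_p^\LL)$ implies $(D_{p'}^{\LL^*})$ for $p>1$. The closest work to ours is \cite{GMT}, which contains the only earlier proof we know of in the present generality.

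\subsection{Strategy of the proofs}
For Theorem \ref{thm:down} we split $f$ into a Lipschitz truncation, as in \cite{H}, and a remainder that vanishes where the \haj{} gradient is small. The hypothesis $(R_p^\LL)$ is applied to the truncation only. The remainder is dominated by a sum of distance functions, so by the positivity of $\omega^x$ it is enough to estimate a Marcinkiewicz integral. This is the classical scheme of \cite[Chapters I and II]{St}. Differences of consecutive truncations also occur in \cite{BB,BD,GMT}, where they are cut into atoms; we only need their size.

The Marcinkiewicz integral is controlled by a maximal function of $\omega_*$. Pointwise bounds of this kind appear in \cite{KP} and in the proof of \cite[Theorem 5.1]{GMT}, where they are combined with a reverse H\"older inequality for $\omega_*$. Our main observation is that, in $L^s$ with $s<1$, Kolmogorov's inequality is enough. Nothing has to be known about $\omega_*$, and so Theorem \ref{thm:down} requires no localization theorem.

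For Theorem \ref{thm:up} we dominate any solution vanishing on a boundary ball by a barrier with Lipschitz data, and we apply $(R_p^\LL)$ to the barrier. Such a comparison is made for the Green function in \cite[Appendix]{MT} and \cite[Lemma 5.6]{GMT}. Making it for arbitrary solutions removes the detour through elliptic measure. We then cut off the data as in \cite{KP,Sh} and conclude with Gehring's argument \cite{Ge}. Lemma \ref{lem:sup}, which supplies the gain in the exponent, is a variant of \cite[Lemma 5.5]{GMT} and is proved here. The weak-$\mathcal A_\infty$ property comes last, so the $L\log L$ estimates of \cite{GMT} and the criterion of \cite{HL} used there are not needed.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the standard tools. Section \ref{sec:marc} contains the estimate for the Marcinkiewicz integral. The three theorems are proved, in order, in Section \ref{sec:extrap}.

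\section{Preliminaries}\label{sec:prelim}
Implicit constants may depend on $n$, $\lambda$, the Ahlfors regularity constant, the exponents involved, and the $(R_p^\LL)$ constant when that problem is assumed solvable. Suprema of solutions over a ball are taken over its intersection with $\Omega$.

\subsection{\haj{} gradients}
Let $f\in\Lip_c(\pom)$. We call a Borel function $g:\pom\to[0,\infty)$ \emph{admissible} for $f$ if \eqref{eq:haj} holds for all $y,z\in\pom$ and, in the exterior case, $|f|\le Dg$. A \haj{} gradient in $L^p(\sigma)$ becomes admissible once we add $|f|/D$ in the exterior case and redefine it as a large constant on a null set. Hence, in all cases, $(R_p^\LL)$ is solvable if and only if
\begin{equation}\label{eq:Rp}
\int\wt N(\nabla u_f)^p\,d\sigma\lesssim\int g^p\,d\sigma\qquad\text{for all $f\in\Lip_c(\pom)$ and all admissible $g$.}
\end{equation}
A large multiple of $\chi_{\supp f}$ is admissible, so \eqref{eq:Rp} implies that its left side is finite.

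\begin{lemma}[Lipschitz truncation]\label{lem:trunc}
Let $g$ be admissible for $f\in\Lip_c(\pom)$, let $\tau>0$, and suppose that $E_\tau=\{g\le\tau\}$ is not empty. Then there is a $2\tau$-Lipschitz function $f_\tau\in\Lip_c(\pom)$ that equals $f$ on $E_\tau$ and for which $3\min(g,\tau)$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:haj}, $f$ is $2\tau$-Lipschitz on $E_\tau$. Let $h$ be a $2\tau$-Lipschitz extension of $f|_{E_\tau}$ to $\pom$. Put $\psi=(\|f\|_\infty-2\tau\dist(\cdot,\supp f))_+\ge|f|$ and $f_\tau=\max(-\psi,\min(h,\psi))$. This function is $2\tau$-Lipschitz, has compact support, and equals $f$ on $E_\tau$. Inequality \eqref{eq:haj} for $f_\tau$ and $3\min(g,\tau)$ is inherited from $f$ if both points lie in $E_\tau$, and follows from the Lipschitz bound otherwise. In the exterior case $|f_\tau|\le Dg\le D\tau$ on $E_\tau$, and therefore $|f_\tau|\le3D\tau$ everywhere.
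\end{proof}

\subsection{Maximal operators and coverings}
Let $M$ be the uncentered Hardy-Littlewood maximal operator with respect to $\sigma$, taken over boundary balls, and write $M_sh=M(|h|^s)^{1/s}$. We will use the bound $\|M_sh\|_{L^p(\sigma)}\lesssim\|h\|_{L^p(\sigma)}$ for $p>s$, and two consequences of the weak $(1,1)$ inequality:
\begin{align}
\sigma(\{M_sh>\tau\})&\lesssim\tau^{-s}\int_{\{|h|>\tau/2\}}|h|^s\,d\sigma, &&s,\tau>0,\label{eq:weak}\\
\int_S(M\nu)^s\,d\sigma&\lesssim\sigma(S)^{1-s}\,\nu(\pom)^s, &&0<s<1.\label{eq:kolm}
\end{align}
The second one is Kolmogorov's inequality; $\nu$ is a finite measure on $\pom$ and $S$ is a Borel set.

\begin{lemma}\label{lem:cover}
Let $E\subset\pom$ be a nonempty Borel set with $\sigma(\pom\setminus E)<\infty$, let $d_E=\dist(\cdot,E)$, and let $K\ge1$. Then $\pom\setminus\overline E$ is covered by countably many boundary balls $B_j=B(y_j,r_j)$ with $r_j=d_E(y_j)/K$ and $\sum_jr_j^n\lesssim_K\sigma(\pom\setminus E)$.
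\end{lemma}

\begin{proof}
The balls $B(y,d_E(y)/(5K))$, $y\in\pom\setminus\overline E$, do not meet $E$, so their radii are bounded by Ahlfors regularity. Apply the $5r$-covering theorem to them.
\end{proof}

\subsection{Solutions, Green function, and elliptic measure}
We quote the following standard estimates. They hold for $\LL$ and $\LL^*$ alike and require no connectivity; see \cite[Section 2]{AGMT}, \cite[Section 2]{MPT}, and \cite{HKM}.

If $\LL w=0$ in $B(x,\delta(x))$, Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
W(\nabla w)(x)\lesssim\delta(x)^{-1}\sup_{B(x,\delta(x)/2)}|w|.
\end{equation}
Let $B$ be a boundary ball of radius $r\le D$. If $\LL w=0$ in $2B\cap\Omega$ and $w$ vanishes continuously on $2B\cap\pom$, then
\begin{gather}
|w(x)|\lesssim\Big(\frac{\delta(x)}r\Big)^\alpha\sup_{2B}|w|,\qquad x\in B\cap\Omega,\label{eq:holder}\\
\sup_B|w|\lesssim r^{-n-1}\int_{2B\cap\Omega}|w|\,dx\lesssim r^{-n}\int_{2B\cap\Omega}|\nabla w|\,dx.\label{eq:moser}
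\end{gather}
In \eqref{eq:moser}, the first inequality is Moser's estimate. The second is the Poincar\'e inequality for functions vanishing on a set of $n$-dimensional Hausdorff content $\gtrsim r^n$ \cite{Maz,MZ}.

The Green function $G(x,z)$ solves $\LL$ in $x$ and $\LL^*$ in $z$ off the diagonal, and it vanishes continuously on $\pom$ in each variable. We extend it by zero. For every boundary ball $B$ of radius $r$,
\begin{align}
0\le G(x,z)&\lesssim|x-z|^{1-n},\label{eq:G0}\\
\omega^x(B)&\lesssim r^{n-1}\fint_{2B}G(x,z)\,dz, &&x\in\Omega\setminus4B,\label{eq:G1}\\
G(x,z)&\lesssim r^{1-n}\,\omega_*^z(4B), &&x\in B\cap\Omega,\ z\in\Omega\setminus2B,\ r\le D/4.\label{eq:G2}
\end{align}
Estimate \eqref{eq:G1} comes from testing the identity $\int\phi\,d\omega^x=-\int A^T\nabla_zG(x,z)\cdot\nabla\phi\,dz$, $x\notin\supp\phi$, with a bump function and using the inequalities of Caccioppoli and Moser. Estimate \eqref{eq:G2} comes from \eqref{eq:G0}, Bourgain's lemma, and the maximum principle. The Green function of $\LL^*$ is $G(z,x)$.

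\section{A Marcinkiewicz integral for elliptic measure}\label{sec:marc}
For a Borel function $h\ge0$ on $\pom$, define
\[
Th(\xi)=\sup_{x\in\gamma(\xi)}\frac1{\delta(x)}\int h\,d\omega^x.
\]
The operator $T$ is monotone and countably subadditive. Since $|u_b|\le u_{|b|}$, estimate \eqref{eq:cacc} and Harnack's inequality give
\begin{equation}\label{eq:NT}
\wt N(\nabla u_b)\lesssim T|b|,\qquad b\in C_c(\pom).
\end{equation}
For the Laplacian in a half-space, $Td_E(\xi)$ is comparable to the Marcinkiewicz integral $\int d_E(y)|\xi-y|^{-n-1}dy$. The next result holds for every $\LL$, with no solvability assumption.

\begin{proposition}\label{prop:marc}
Let $p_0<s<1$. If $E\subset\pom$ is a nonempty Borel set with $\sigma(\pom\setminus E)<\infty$, then
\[
\int_E(Td_E)^s\,d\sigma\lesssim\sigma(\pom\setminus E).
\]
\end{proposition}

\begin{proof}
It suffices to show that every boundary ball $B=B(y,r)$ satisfies
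\begin{equation}\label{eq:ball}
\int_{\pom\setminus24B}(T\chi_B)^s\,d\sigma\lesssim r^{n-s}.
\end{equation}
Indeed, take the balls of Lemma \ref{lem:cover} with $K=24$. Then $d_E\le25\sum_jr_j\chi_{B_j}$ on $\pom$, and $E$ does not meet any $24B_j$. Since $s<1$, we get $\int_E(Td_E)^s\,d\sigma\lesssim\sum_jr_j^s\,r_j^{n-s}\lesssim\sigma(\pom\setminus E)$.

To prove \eqref{eq:ball}, let $24r\le\rho\le D$ and $S_\rho=\{\xi\in\pom:\rho\le|\xi-y|<2\rho\}$. Consider the measure on $\pom$ given by
\[
\nu(S)=\frac1{|2B|}\int_{2B\cap\Omega}\omega_*^z\big(S\setminus B(y,\rho/2)\big)\,dz .
\]
The function $z\mapsto\omega_*^z(\pom\setminus B(y,\rho/2))$ is an $\LL^*$-solution bounded by $1$ that vanishes continuously on $B(y,\rho/2)\cap\pom$. By \eqref{eq:holder} in the ball $B(y,\rho/12)\supset2B$,
\begin{equation}\label{eq:mass}
\nu(\pom)\lesssim(r/\rho)^\alpha.
\end{equation}
Let $\xi\in S_\rho$ and $x\in\gamma(\xi)$. Since $|x-\xi|<2\delta(x)\le2|x-y|$, we have $|x-y|\ge\rho/3$. In particular $x\notin4B$, and \eqref{eq:G1} applies. We estimate its right side in two cases.

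\emph{Case $\delta(x)\ge\rho/16$.} By \eqref{eq:G0}, $G(x,\cdot)\lesssim\rho^{1-n}$ in $B(y,\rho/6)$. So \eqref{eq:holder} gives $G(x,\cdot)\lesssim\rho^{1-n}(r/\rho)^\alpha$ in $2B$, and
\[
\frac{\omega^x(B)}{\delta(x)}\lesssim r^{n-1}\rho^{-n}(r/\rho)^\alpha.
\]

\emph{Case $\delta(x)<\rho/16$.} The ball $B'=B(\xi,2\delta(x))$ contains $x$, and $4B'$ is disjoint from $B(y,\rho/2)$. Applying \eqref{eq:G2} to $B'$ and averaging over $z\in2B$, we get
\[
\frac{\omega^x(B)}{\delta(x)}\lesssim r^{n-1}\frac{\nu(4B')}{\delta(x)^n}\lesssim r^{n-1}M\nu(\xi).
\]

Thus $T\chi_B\lesssim r^{n-1}\big(\rho^{-n}(r/\rho)^\alpha+M\nu\big)$ on $S_\rho$. By \eqref{eq:kolm}, \eqref{eq:mass}, and $\sigma(S_\rho)\lesssim\rho^n$,
\[
\int_{S_\rho}(T\chi_B)^s\,d\sigma\lesssim r^{(n-1)s}\rho^{n(1-s)}(r/\rho)^{\alpha s}=r^{n-s}(r/\rho)^{(n+\alpha)s-n}.
\]
The last exponent is positive because $s>p_0$, and $S_\rho$ is empty for $\rho>D$. Summing over $\rho=24\cdot2^ir$, $i\ge0$, gives \eqref{eq:ball}.
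\end{proof}

\section{Extrapolation of solvability of the regularity problem}\label{sec:extrap}

\subsection{\texorpdfstring{$(R_p^\LL)$ implies $(R_t^\LL)$ for $p_0<t<p$}{Smaller exponents}}

\begin{proof}[Proof of Theorem \ref{thm:down}]
Choose $s$ with $p_0<s<\min(1,t)$. Let $f\in\Lip_c(\pom)$, let $g\in L^t(\sigma)$ be admissible for $f$, and write $F=\wt N(\nabla u_f)$. We claim that, for every $\tau>0$,
\begin{equation}\label{eq:down}
\sigma(\{F>2\tau\})\lesssim\int\min\big((g/\tau)^p,(g/\tau)^s\big)\,d\sigma.
\end{equation}
Multiplying by $\tau^{t-1}$ and integrating over $(0,\infty)$ then gives $\int F^t\,d\sigma\lesssim\int g^t\,d\sigma$, because $s<t<p$. This is the desired estimate.

The claim is obvious if $E_\tau=\{g\le\tau\}$ is empty. Otherwise put $\tau_k=2^k\tau$, $k\ge0$, and consider the truncations of Lemma \ref{lem:trunc}. By \eqref{eq:Rp},
\begin{equation}\label{eq:good}
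\int\wt N(\nabla u_{f_\tau})^p\,d\sigma\lesssim\int\min(g,\tau)^p\,d\sigma.
\end{equation}
Let $b=f-f_\tau$. At each point of $\pom$ we have $f_{\tau_k}=f$ for large $k$. Also, $f_{\tau_{k+1}}-f_{\tau_k}$ is $6\tau_k$-Lipschitz and vanishes on $E_{\tau_k}$. Therefore
\[
|b|\le6\sum_{k\ge0}\tau_k\,d_{E_{\tau_k}}.
\]
The sets $E_{\tau_k}$ contain $E_\tau$, and their complements have finite measure. So \eqref{eq:NT} and Proposition \ref{prop:marc} yield
\begin{equation}\label{eq:bad}
\int_{E_\tau}\wt N(\nabla u_b)^s\,d\sigma\lesssim\sum_{k\ge0}\tau_k^s\,\sigma(\{g>\tau_k\})\lesssim\int_{\{g>\tau\}}g^s\,d\sigma.
\end{equation}
If $F>2\tau$ at a point of $E_\tau$, then $\wt N(\nabla u_{f_\tau})>\tau$ or $\wt N(\nabla u_b)>\tau$ there. By Chebyshev's inequality, \eqref{eq:good}, and \eqref{eq:bad},
\[
\sigma(\{F>2\tau\})\lesssim\sigma(\{g>\tau\})+\int\min(g/\tau,1)^p\,d\sigma+\int_{\{g>\tau\}}(g/\tau)^s\,d\sigma,
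\]
and \eqref{eq:down} follows.
\end{proof}

\subsection{\texorpdfstring{$(R_p^\LL)$ implies $(R_{p+\epsilon}^\LL)$}{Larger exponents}}
In this subsection we assume that $(R_p^\LL)$ is solvable, and we fix $s$ with $\frac n{n+1}<s<\min(1,p)$. We will use the following remark twice. If $x\in\Omega$ and $\hat x\in\pom$ is a nearest point to $x$, then $x\in\gamma(\eta)$ for every $\eta\in B(\hat x,\delta(x))\cap\pom$.

\begin{lemma}\label{lem:sup}
Let $B$ be a boundary ball of radius $r\le D$. If $\LL w=0$ in $\Omega$ and $w$ vanishes continuously on $2B\cap\pom$, then
\[
\sup_B|w|\lesssim r\Big(\fint_{9B}\wt N(\nabla w)^s\,d\sigma\Big)^{1/s}.
\]
\end{lemma}

\begin{proof}
Write $V=W(\nabla w)$, $F=\wt N(\nabla w)$, and $I=\int_{9B}F^s\,d\sigma$. For $x\in3B\cap\Omega$, the set $\Sigma_x=\{\eta\in\pom:x\in\gamma(\eta)\}$ lies in $9B$, has measure $\gtrsim\delta(x)^n$, and $F\ge V(x)$ on it. Hence $V(x)^s\lesssim\delta(x)^{-n}\int_{\Sigma_x}F^s\,d\sigma\le\delta(x)^{-n}I$, and
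\[
V(x)=V(x)^{1-s}V(x)^s\lesssim I^{1/s-1}\,\delta(x)^{-n/s}\int_{\Sigma_x}F^s\,d\sigma.
\]
On $\gamma(\eta)$ we have $\delta(x)>|x-\eta|/2$, and $n/s<n+1$. Two applications of Fubini's theorem give
\[
\int_{2B\cap\Omega}|\nabla w|\,dx\lesssim\int_{3B\cap\Omega}V\,dx\lesssim I^{1/s-1}\int_{9B}F(\eta)^s\int_{3B}\frac{dx}{|x-\eta|^{n/s}}\,d\sigma(\eta)\lesssim r^{n+1-n/s}I^{1/s}.
\]
The lemma now follows from \eqref{eq:moser}.
\end{proof}

By \eqref{eq:G0} and \eqref{eq:G1}, we can fix $K\ge16$, depending only on $n$, $\lambda$, and the Ahlfors regularity constant, so that
\begin{equation}\label{eq:K}
\omega^x(4B)\le\tfrac12\qquad\text{for all boundary balls $B$ and all $x\in\Omega\setminus KB$.}
\end{equation}

\begin{lemma}[Barrier]\label{lem:barrier}
For every boundary ball $B$ of radius $r\le D$ there is a function $H\ge0$ on $\pom$, with $\int H^p\,d\sigma\lesssim r^n$, that has the following property. If $\LL w=0$ in $2KB\cap\Omega$ and $w$ vanishes continuously on $2KB\cap\pom$, then
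\[
\sup_{B(\xi,\rho)}|w|\lesssim\frac\rho r\,H(\xi)\sup_{KB}|w|\qquad\text{for }\xi\in B\cap\pom,\ 0<\rho\le r.
\]
\end{lemma}

\begin{proof}
Take an $r^{-1}$-Lipschitz function $\phi$ with $\chi_{3B}\le\phi\le\chi_{4B}$, and put $H=rM_s(\wt N(\nabla u_\phi))$. Since $r^{-1}\chi_{4B}$ is admissible for $\phi$, the maximal theorem and \eqref{eq:Rp} give $\int H^p\,d\sigma\lesssim r^n$.

The solution $v=1-u_\phi$ is non-negative and vanishes on $3B\cap\pom$. By \eqref{eq:K}, $v\ge1/2$ on $\Omega\cap\partial(KB)$. So the maximum principle gives $|w|\le2v\sup_{KB}|w|$ in $KB\cap\Omega$. Finally, Lemma \ref{lem:sup} applied to $v$ in $B(\xi,\rho)$ gives $\sup_{B(\xi,\rho)}v\lesssim(\rho/r)H(\xi)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $g$ be admissible for $f\in\Lip_c(\pom)$, and let $F=\wt N(\nabla u_f)$. If $B$ is a boundary ball of radius $r\le D/K$ and $z\in2KB\cap\pom$, then
\[
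\int_BF^p\,d\sigma\lesssim m^pr^n,\qquad\text{where }m=M_sF(z)+M_pg(z).
\]
\end{lemma}

\begin{proof}
Pick $y\in3KB\cap\pom$ with $g(y)\le m$, and an $r^{-1}$-Lipschitz function $\phi$ with $\chi_{2KB}\le\phi\le\chi_{3KB}$. Put $f_1=(f-f(y))\phi$ and $F_1=\wt N(\nabla u_{f_1})$. The function $(g+|f-f(y)|/r)\chi_{3KB}$ is admissible for $f_1$, and by \eqref{eq:haj} it is $\lesssim(g+m)\chi_{3KB}$. Hence, by \eqref{eq:Rp},
\[
\int F_1^p\,d\sigma\lesssim m^pr^n.
\]
The solution $w=u_f-f(y)-u_{f_1}$ vanishes on $2KB\cap\pom$, and $\wt N(\nabla w)\le F+F_1$. Lemma \ref{lem:sup} in $KB$ and H\"older's inequality give $\sup_{KB}|w|\lesssim rm$.

Let $\xi\in B\cap\pom$ and $x\in\gamma(\xi)$. If $\delta(x)\le r/3$, then \eqref{eq:cacc} and Lemma \ref{lem:barrier} with $\rho=3\delta(x)$ give $W(\nabla w)(x)\lesssim mH(\xi)$. Thus $W(\nabla u_f)(x)\lesssim F_1(\xi)+mH(\xi)$. If $\delta(x)>r/3$, then $|\hat x-z|\lesssim\delta(x)$, and since $\sigma$ is doubling,
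\[
W(\nabla u_f)(x)\le\Big(\fint_{B(\hat x,\delta(x))}F^s\,d\sigma\Big)^{1/s}\lesssim M_sF(z)\le m.
\]
Altogether $F\lesssim F_1+mH+m$ on $B\cap\pom$, and we integrate the $p$-th power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $0<\beta\le1$. Let $f\in\Lip_c(\pom)$, let $g\in L^{p+\beta}(\sigma)$ be admissible for $f$, and write $F=\wt N(\nabla u_f)$. Recall that $F\in L^p(\sigma)$. For $\tau>0$, the set $O=\{M_sF>\tau\}\cup\{M_pg>\tau\}$ is open in $\pom$, and it has finite measure by \eqref{eq:weak}. We have
\[
\int_OF^p\,d\sigma\lesssim\tau^p\sigma(O)+\int_{\{g>\tau\}}g^p\,d\sigma.
\]
Indeed, if $O=\pom$ this follows from \eqref{eq:Rp}. If not, cover $O$ by the balls of Lemma \ref{lem:cover} with $E=\pom\setminus O$. Each $2KB_j$ contains a point of $E$, so Lemma \ref{lem:local} gives $\int_{B_j}F^p\,d\sigma\lesssim\tau^pr_j^n$, and we sum over $j$.

Since $F\le M_sF$ almost everywhere, \eqref{eq:weak} now yields
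\[
\int_{\{F>\tau\}}F^p\,d\sigma\lesssim\tau^{p-s}\int_{\{F>\tau/2\}}F^s\,d\sigma+\int_{\{g>\tau/2\}}g^p\,d\sigma.
\]
Multiply by $\beta\tau^{\beta-1}$ and integrate over $(0,R)$. The left side becomes the finite quantity $I_R=\int F^p\min(F,R)^\beta\,d\sigma$, and we obtain
\[
I_R\le\frac{C\beta}{p-s}\int F^s\min(2F,R)^{p-s+\beta}\,d\sigma+C\int g^{p+\beta}\,d\sigma\le C_1\beta I_R+C\int g^{p+\beta}\,d\sigma,
\]
with $C_1$ independent of $\beta$ and $R$. For $\beta\le\epsilon:=\min(1,1/(2C_1))$ we absorb the first term and let $R\to\infty$.
\end{proof}

\subsection{\texorpdfstring{$(R_1^\LL)$ implies the weak-$\mathcal A_\infty$ property}{The weak-A-infinity property}}

\begin{proof}[Proof of Theorem \ref{thm:Ainfty}]
Fix $q\in(1,p+\epsilon)$. By Theorems \ref{thm:down} and \ref{thm:up}, $(R_q^\LL)$ is solvable. Let $B$ be a boundary ball of radius $r\le D/(4K)$, let $H$ be given by Lemma \ref{lem:barrier} with exponent $q$, and let $x\in\Omega\setminus4KB$. By \eqref{eq:G2}, $\sup_{KB}G(\cdot,x)\lesssim ra$, where $a=r^{-n}\omega_*^x(4KB)$. So \eqref{eq:G1} for $\LL^*$ and Lemma \ref{lem:barrier} give
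\[
\omega_*^x(B(\xi,\rho))\lesssim\rho^{n-1}\sup_{B(\xi,2\rho)}G(\cdot,x)\lesssim a\rho^nH(\xi),\qquad\xi\in B\cap\pom,\ 0<\rho\le r/2.
\]
Let $E\subset B\cap\pom$ be compact, and let $U_\rho$ be its $\rho$-neighborhood. For small $\rho$, Fubini's theorem gives
\[
\omega_*^x(E)\lesssim\rho^{-n}\int_{U_\rho}\omega_*^x(B(\xi,\rho))\,d\sigma(\xi)\lesssim a\int_{U_\rho}H\,d\sigma.
\]
Letting $\rho\to0$ and using inner regularity, we see that $d\omega_*^x\lesssim aH\,d\sigma$ on $B$. By H\"older's inequality, for every Borel function $h$,
\begin{equation}\label{eq:RH}
\int_B|h|\,d\omega_*^x\lesssim\omega_*^x(4KB)\Big(\fint_B|h|^{q'}\,d\sigma\Big)^{1/q'}.
\end{equation}
If $B_0$ is a boundary ball of radius $r_0\le D$, cover $B_0\cap\pom$ by boundedly many boundary balls $B$ of radius $r_0/(4K)$ centered in $B_0$. They satisfy $4KB\subset2B_0$, so \eqref{eq:RH} with $h=\chi_E$ gives \eqref{eq:Ainfty} for $B_0$, with $\theta=1/q'$.

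For the Dirichlet problem, let $h\in C_c(\pom)$, $\xi\in\pom$, and $x\in\gamma(\xi)$. Cover $\pom$ by boundary balls $B_j=B(y_j,r_j)$ with $r_j=\min(|y_j-x|,D)/(8K)$, in such a way that the balls $4KB_j$ have bounded overlap. For this it suffices to use the $5r$-covering theorem in each dyadic annulus around $x$. Then $x\notin4KB_j$ and $|\xi-y_j|\le\min(3|y_j-x|,D)\lesssim r_j$. By \eqref{eq:RH},
\[
\int|h|\,d\omega_*^x\lesssim\sum_j\omega_*^x(4KB_j)\,M_{q'}h(\xi)\lesssim M_{q'}h(\xi).
\]
The maximal theorem shows that $(D_{t'}^{\LL^*})$ is solvable for $1<t<q$. Since $q<p+\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
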